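\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{deff}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pr}{\mathscr P}
\newcommand{\CD}{{\sf CD}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\ch}{{\sf Ch}}
\newcommand{\ent}{{\rm Ent}_{\mm}}
\newcommand{\entn}{{\rm Ent}_{\mm_n}}
\newcommand{\slo}{|\partial^-\ent|}
\newcommand{\slon}{|\partial^-\entn|}
\newcommand{\E}{\mathcal E}
\renewcommand{\d}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
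\newcommand{\lims}{\varlimsup}
\newcommand{\limi}{\varliminf}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{osc}}

\title{Stability of the heat flow under convergence in concentration:\\ a short proof by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gigli and Vincini proved that the slope of the entropy is lower semicontinuous along sequences of $\CD(K,\infty)$ spaces converging in concentration. We give a short proof of this theorem, in which no transport plan is constructed on the converging spaces. By duality, a bound on the slope produces a pair of functions satisfying a linear two--point inequality, and concentration forces this inequality to pass to the limit.

We then recover:
\begin{itemize}
\item[i)] Mosco convergence of the Cheeger energies,
\item[ii)] convergence of the heat flow, both in $L^2$ and as gradient flow of the entropy.
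\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

Lower Ricci bounds in the sense of Lott--Villani \cite{LV09} and Sturm \cite{St06} are preserved by measured Gromov--Hausdorff limits, and much of the analysis on the spaces is preserved with them. The basic reason was found in \cite{Gi10}: under a uniform $\CD(K,\infty)$ condition the slope of the entropy is lower semicontinuous along the sequence. Convergence of heat flows, Cheeger energies and spectra can be traced back to this fact \cite{GMS15}.

Sequences of unbounded dimension, such as the round unit spheres, often have no measured Gromov--Hausdorff limit. For them Gromov \cite{Gr99} introduced convergence in concentration, which compares spaces only through their $1$--Lipschitz functions (see \cite{Sh16}). Funano and Shioya \cite{FS13} showed that $\CD(K,\infty)$ is closed under this convergence. Ozawa and Yokota \cite{OY19} did the same for $\RCD(K,\infty)$, by way of the $\Gamma$--convergence of the Cheeger energies. The stability of the heat flow is due to Gigli and Vincini \cite{GV24}, whose central result is the following (the terminology is recalled in Section \ref{sec:prel}).

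\begin{thm}[{\cite[Theorem 1.4]{GV24}}]\label{thm:main}
Let $K\in\R$ and let $(\X_n,\sfd_n,\mm_n)$ be normalized $\CD(K,\infty)$ spaces converging in concentration to $(\X,\sfd,\mm)$. Let $\mu_n\in\pr(\X_n)$ be an equi--integrable sequence with $\mu_n\weakto\mu\in\pr(\X)$, and suppose that
\[
S_0:=\limi_n\slon(\mu_n)<\infty .
\]
\begin{itemize}
\item[i)] If $\ent(\mu)<\infty$, which is automatic when $\mu$ has finite second moment, then
\begin{equation}\label{eq:main}
\slo(\mu)\le S_0 .
\end{equation}
\item[ii)] Whatever the value of the entropy, $\mu=\rho\mm$ for some $\rho$, and $8\,\ch(\sqrt\rho)\le S_0^2$.
\end{itemize}
\end{thm}

In \cite{GV24} the conclusion is written as \eqref{eq:main} for every $\mu$, and the squared slope is identified with the Fisher information $8\,\ch(\sqrt\rho)$. We have split the statement because at measures of infinite entropy \eqref{eq:main} must be read as (ii). If the slope is set to $+\infty$ there, the inequality fails even for a constant sequence of spaces (Remark \ref{rmk:infinite}).

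The proof in \cite{GV24} lifts each competitor $\nu$ in the definition of $\slo(\mu)$ to measures on $\X_n$ with the right entropy and the right distance from $\mu_n$. This is the ``guided pullback'' of \cite[Section 4.2]{GV24}: an optimal plan is cut into small pieces, the sequences of measures are split accordingly, and the pieces are transported and glued back. One also needs recovery sequences for the entropy and a reduction to bounded densities, which goes through the Fisher information.

We go in the opposite direction and push information down from $\X_n$ to $\X$. A bound on the slope at $\mu_n=\rho_n\mm_n$ limits how much entropy can be gained in one step of the scheme of \cite{JKO98}. By duality, this is witnessed by two functions $u_n,v_n$, suitably close to $\rho_n$, such that
\[
u_n(x)\le e^{\sfd_n^2(x,y)/2t}\,v_n(y).
\]
Testing concentration on a distance function shows that the inequality holds on the support of the Young measure generated by $(\rho_n,u_n,v_n)$. Being linear, it passes to the barycentres, and these witness the same bound on $\X$. None of the steps listed above is needed. Apart from the projections through which $\mu_n\weakto\mu$ is defined, the proof of (i) uses only Kantorovich duality, the minimax theorem and elementary measure theory.

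Several ingredients have precedents. Dualizing entropy and transport cost together goes back to Bobkov and G\"otze \cite{BG99}, and Proposition \ref{prop:dual} is a duality of the type studied in \cite{LMS18}. The description of slopes by Moreau--Yosida approximations is in \cite[Section 3.1]{AGS08}. Lemma \ref{lm:sep} is the usual link between concentration and separation of sets \cite{Gr99,Sh16}; estimates of this kind also underlie the liftings in \cite{FS13,GV24}. Young measures are used for related purposes in \cite{GMS15,GV24}. The closest argument we know is in Gigli--Suzuki--Vincini \cite[around Remark 5.59]{GSV26}, where Kantorovich potentials are passed to the limit on spaces of uniformly bounded diameter, using that they are then equi--Lipschitz. Here the diameters are arbitrary and no regularity of the potentials is used. Mosco convergence has also been proved recently for other notions of limit: with test plans for pointed measured Gromov convergence \cite{NRV25}, and for inverse limits \cite{SY26}.

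Section \ref{sec:prel} collects definitions and the known results we use. Section \ref{sec:dual} introduces the dual functional and proves its two properties. Theorem \ref{thm:main} is deduced in Section \ref{sec:liminf}. Finally, Section \ref{sec:heat} derives the convergence of the Cheeger energies and of the heat flows; it plays no role in the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prel}

\subsection{Entropy, slope and curvature}

A \emph{normalized metric measure space} $(\X,\sfd,\mm)$ is a complete separable metric space with a Borel probability measure. Weak convergence in the set $\pr(\X)$ of Borel probabilities is tested against $C_b(\X)$. The distance $W_2$ is considered on all of $\pr(\X)$ and may be infinite. Optimal plans exist, and Kantorovich duality \cite[Theorem 5.10]{Vi09} states that for $t>0$
\begin{equation}\label{eq:kant}
\frac{W_2^2(\mu,\nu)}{2t}=\sup_{(\psi,\phi)\in\mathcal A_t}\int\psi\,\d\mu-\int\phi\,\d\nu ,
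\end{equation}
where $\mathcal A_t$ is the convex set of pairs in $C_b(\X)^2$ with $\psi(x)-\phi(y)\le\sfd^2(x,y)/2t$ for all $x,y$.

The entropy is $\ent(\mu):=\int\rho\log\rho\,\d\mm$ if $\mu=\rho\mm$, and $+\infty$ otherwise. It is nonnegative and convex, and its sublevels are weakly compact. On its domain $D(\ent)$ the slope is
\[
\slo(\mu):=\lims_{W_2(\nu,\mu)\to0}\frac{(\ent(\mu)-\ent(\nu))^+}{W_2(\mu,\nu)},
\]
and elsewhere it is $+\infty$. The space is $\CD(K,\infty)$ if any two measures of $D(\ent)$ at finite distance are joined by a $W_2$--geodesic along which $\ent$ is $K$--convex. Differentiating the convexity inequality at the first endpoint gives, for such measures,
\begin{equation}\label{eq:hwi}
\ent(\mu)-\ent(\nu)\le\slo(\mu)\,W_2(\mu,\nu)-\tfrac K2W_2^2(\mu,\nu).
\end{equation}

The Cheeger energy $\ch$ is the lower semicontinuous envelope in $L^2(\mm)$ of $\frac12\int|\nabla f|^2\,\d\mm$, where $f$ is bounded and Lipschitz and $|\nabla f|$ is its local Lipschitz constant. (The asymptotic Lipschitz constant gives the same envelope \cite{AGS13}.) It is convex, $2$--homogeneous, invariant under addition of constants, and does not increase under truncation. On a $\CD(K,\infty)$ space \cite[Theorem 9.3]{AGS14},
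\begin{equation}\label{eq:fisher}
\slo^2(\rho\mm)=8\,\ch(\sqrt\rho)\qquad\text{for }\rho\mm\in D(\ent).
\end{equation}
This identity is not used in the proof of Theorem \ref{thm:main}(i).

We also recall a form of the minimax theorem.\footnote{If $\alpha<\inf\sup F$, compactness gives $y_0,\dots,y_k$ with $\max_iF(\cdot,y_i)>\alpha$ on $M$. Separating convex sets in $\R^{k+1}$ gives convex weights with $\sum_i\lambda_iF(\cdot,y_i)\ge\alpha$ on $M$, and then $F(\cdot,\sum_i\lambda_iy_i)\ge\alpha$.}

\begin{thm}[{\cite[Section 6.2]{AE84}}]\label{thm:minimax}
Let $M,N$ be convex sets, with $M$ carrying a topology. Let $F:M\times N\to\R$ be convex and lower semicontinuous in the first variable and concave in the second. If $F(\cdot,y_0)$ has compact sublevels for some $y_0\in N$, then $\inf_M\sup_NF=\sup_N\inf_MF$.
\end{thm}

\subsection{Convergence in concentration}

We use convergence in concentration only through the following standard description.

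\begin{prop}[\cite{FS13,OY19}]\label{prop:proj}
If $\X_n\to\X$ in concentration, there are Borel maps $p_n:\X_n\to\X$ and positive numbers $\eps_n\to0$ such that:
\begin{itemize}
\item[(P1)] $(p_n)_\#\mm_n\weakto\mm$;
\item[(P2)] for every $1$--Lipschitz $h:\X_n\to\R$ there is a $1$--Lipschitz $g:\X\to\R$ such that $\mm_n(\{|h-g\circ p_n|>\eps_n\})\le\eps_n$;
\item[(P3)] there are Borel sets $\tilde\X_n\subset\X_n$ with $\mm_n(\tilde\X_n)\to1$ such that $\sfd(p_n(x),p_n(y))\le\sfd_n(x,y)+\eps_n$ for $x,y\in\tilde\X_n$.
\end{itemize}
\end{prop}

From now on we fix a sequence $\X_n\to\X$ and any such projections. Property (P3) will only appear in Section \ref{sec:heat}.

As in \cite{GV24}, $\mu_n\weakto\mu$ means $(p_n)_\#\mu_n\weakto\mu$, and $(\mu_n)$ is \emph{equi--integrable} if $\mm_n(E_n)\to0$ implies $\mu_n(E_n)\to0$. For an equi--integrable sequence of probabilities $\mu_n=\rho_n\mm_n$ we have
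\begin{equation}\label{eq:ui}
\lim_{M\to\infty}\lims_n\mu_n(\{\rho_n>M\})=0 .
\end{equation}
Otherwise, along some subsequence the sets $\{\rho_{n_k}>k\}$, whose $\mm_{n_k}$--measure is at most $1/k$, would violate the definition.

All the geometry we need is in the next lemma, where $\sfd_n(A,B):=\inf_{A\times B}\sfd_n$.

\begin{lm}\label{lm:sep}
Let $A,B\subset\X_n$ be Borel sets with $\mm_n(A),\mm_n(B)>\eps_n$. Then there are $y\in A$ and $y'\in B$ such that $\sfd_n(A,B)\le\sfd(p_n(y),p_n(y'))+2\eps_n$.
\end{lm}

\begin{proof}
Apply (P2) to $h:=\sfd_n(\cdot,A)$ and choose $y\in A$, $y'\in B$ at which $|h-g\circ p_n|\le\eps_n$. Then $\sfd_n(A,B)\le h(y')-h(y)\le g(p_n(y'))-g(p_n(y))+2\eps_n$, and $g$ is $1$--Lipschitz.
\end{proof}

\section{A dual functional and its limits}\label{sec:dual}

No curvature assumption is made in this section. On the cone $C:=\{(r,a,b):r\ge0,\ 0\le a\le b\}$ consider
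\[
G(r,a,b):=r\log\frac ra-r+b=\sup_{s\in\R}\big(sr-e^sa+b\big),
\]
with $0\log\frac0a=0$, and $r\log\frac r0=+\infty$ for $r>0$. As a supremum of linear functions, $G$ is convex, lower semicontinuous and $1$--homogeneous. The choices $s=0$ and $s=-\log2$ give
\begin{equation}\label{eq:G}
G\ge0\qquad\text{and}\qquad b\le2G(r,a,b)+2r .
\end{equation}

\begin{deff}
Let $t>0$. A pair of Borel functions $u,v:\X\to[0,\infty)$ is \emph{$t$--admissible} if
\begin{equation}\label{eq:adm}
u(x)\le e^{\sfd^2(x,y)/2t}\,v(y)
\end{equation}
for all $x,y$ in some Borel set of full measure; in particular $u\le v$ a.e. For nonnegative $\rho\in L^1(\mm)$ we put
\[
\E_t(\rho):=\inf\Big\{\int G(\rho,u,v)\,\d\mm\ :\ (u,v)\text{ is $t$--admissible}\Big\}.
\]
The same symbol is used on each $\X_n$.
\end{deff}

\subsection{Duality}

\begin{prop}\label{prop:dual}
For $\mu=\rho\mm\in\pr(\X)$ and $t>0$ we have
\begin{equation}\label{eq:dual}
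\ent(\mu)\le\ent(\nu)+\frac{W_2^2(\mu,\nu)}{2t}+\E_t(\rho)\qquad\forall\nu\in\pr(\X).
\end{equation}
If $\ent(\mu)<\infty$, then $\E_t(\rho)$ is the smallest constant with this property.
\end{prop}

\begin{proof}
We may assume that $\nu=\eta\mm$ and that the right hand side of \eqref{eq:dual} is finite. Take a $t$--admissible pair with $\int G(\rho,u,v)\,\d\mm<\infty$. Then $u>0$ $\mu$--a.e., $v$ is integrable by \eqref{eq:G}, and
\begin{equation}\label{eq:id}
\int\log\frac\rho u\,\d\mu=\int G(\rho,u,v)\,\d\mm+1-\int v\,\d\mm .
\end{equation}
Let $\pi$ be an optimal plan from $\mu$ to $\nu$. Its marginals are absolutely continuous, so \eqref{eq:adm} holds $\pi$--a.e. Together with $\log z\le z-1$ for $z=v(y)/\eta(y)$, this gives
\[
\log\rho(x)\le\log\frac{\rho(x)}{u(x)}+\frac{\sfd^2(x,y)}{2t}+\log\eta(y)+\frac{v(y)}{\eta(y)}-1\qquad\pi\text{--a.e.}
\]
Integrate, use \eqref{eq:id} and $\int v/\eta\,\d\nu\le\int v\,\d\mm$, and minimize over $(u,v)$. This proves \eqref{eq:dual}.

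Now let $\ent(\mu)<\infty$ and define, on $D(\ent)\times\mathcal A_t$,
\[
F(\nu;\psi,\phi):=\ent(\nu)+\int\psi\,\d\mu-\int\phi\,\d\nu .
\]
Adding the same constant to $\psi$ and $\phi$ does not change $F$, so we may suppose $\int e^\phi\,\d\mm=1$. The pair $(e^\psi,e^\phi)$ is $t$--admissible, hence by \eqref{eq:id}
\[
\inf_\nu F(\nu;\psi,\phi)\le F(e^\phi\mm;\psi,\phi)=\int\psi\,\d\mu\le\ent(\mu)-\E_t(\rho).
\]
Theorem \ref{thm:minimax} applies, since $F(\cdot\,;0,0)=\ent$ has weakly compact sublevels. With \eqref{eq:kant} it yields
\[
\inf_\nu\Big(\ent(\nu)+\frac{W_2^2(\mu,\nu)}{2t}\Big)=\sup_{\mathcal A_t}\inf_\nu F\le\ent(\mu)-\E_t(\rho).\qedhere
\]
\end{proof}

\subsection{Lower semicontinuity}

\begin{prop}\label{prop:lsc}
Let $\mu_n=\rho_n\mm_n\in\pr(\X_n)$ be equi--integrable with $\mu_n\weakto\mu$, and let $\limi_n\E_t(\rho_n)<\delta<\infty$. Then $\mu=\rho\mm$ with $\E_t(\rho)\le\delta$.
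\end{prop}

\begin{proof}
Along a subsequence choose $t$--admissible pairs with $\int G(\rho_n,u_n,v_n)\,\d\mm_n\le\delta$. By \eqref{eq:G} the functions $\rho_n,u_n,v_n$ are bounded in $L^1(\mm_n)$. Hence, by (P1) and Markov's inequality, the measures $(p_n,\rho_n,u_n,v_n)_\#\mm_n$ on $\X\times C$ are tight. Along a further subsequence they converge weakly to some $\sigma$ with first marginal $\mm$. By lower semicontinuity, $r,a,b$ are $\sigma$--integrable and $\int G\,\d\sigma\le\delta$.

We claim that
\begin{equation}\label{eq:supp}
a\le e^{\sfd^2(x,x')/2t}\,b'\qquad\text{for all }(x,r,a,b),\ (x',r',a',b')\in\supp\sigma .
\end{equation}
Given $\eps>0$, consider the subsets of $\X_n$
\[
A_n:=\{\sfd(p_n,x)<\eps,\ u_n>a-\eps\},\qquad B_n:=\{\sfd(p_n,x')<\eps,\ v_n<b'+\eps\},
\]
from which we remove the null set excluded in \eqref{eq:adm}. They are preimages of open neighbourhoods of two points of $\supp\sigma$, so their measures stay bounded away from $0$ for large $n$. Lemma \ref{lm:sep} gives $\lims_n\sfd_n(A_n,B_n)\le\sfd(x,x')+2\eps$, while \eqref{eq:adm} gives
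\[
a-\eps\le e^{\sfd_n^2(A_n,B_n)/2t}\,(b'+\eps).
\]
Letting $n\to\infty$ and then $\eps\to0$ proves the claim.

Disintegrate $\sigma=\int\delta_x\otimes\sigma_x\,\d\mm(x)$ and let $(\rho,u,v)(x)$ be the barycentre of $\sigma_x$. For all $x$ in a Borel set of full measure, the barycentre exists and $\delta_x\otimes\sigma_x$ is concentrated on $\supp\sigma$. Integrating \eqref{eq:supp} against $\sigma_x\otimes\sigma_{x'}$ therefore shows that $(u,v)$ is $t$--admissible. By Jensen's inequality,
\[
\E_t(\rho)\le\int G(\rho,u,v)\,\d\mm\le\int G\,\d\sigma\le\delta .
\]
Finally, for $\varphi\in C_b(\X)$ we have $\int\varphi(x)(r\wedge M)\,\d\sigma=\lim_n\int(\varphi\circ p_n)(\rho_n\wedge M)\,\d\mm_n$. Letting $M\to\infty$ and using \eqref{eq:ui} we get $\int\varphi\rho\,\d\mm=\int\varphi\,\d\mu$, that is, $\mu=\rho\mm$.
\end{proof}

\section{\texorpdfstring{$\Gamma$--$\limi$}{Gamma-liminf} of the slope under a curvature condition}\label{sec:liminf}

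\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $S>S_0$ and pass to a subsequence along which $\slon(\mu_n)\le S$. In particular $\mu_n=\rho_n\mm_n$ has finite entropy. Let $t>0$ satisfy $1+Kt>0$. For every $w\ge0$,
\[
Sw-\frac K2w^2\le\frac{w^2}{2t}+\frac{tS^2}{2(1+Kt)} .
\]
Thus \eqref{eq:hwi} and the last assertion of Proposition \ref{prop:dual}, both applied on $\X_n$, give
\begin{equation}\label{eq:bound}
\E_t(\rho_n)\le\frac{tS^2}{2(1+Kt)} .
\end{equation}
By Proposition \ref{prop:lsc}, $\mu=\rho\mm$ and $\E_t(\rho)$ obeys the same bound. Hence, by \eqref{eq:dual},
\begin{equation}\label{eq:limit}
\ent(\mu)\le\ent(\nu)+\frac{W_2^2(\mu,\nu)}{2t}+\frac{tS^2}{2(1+Kt)}\qquad\forall\nu\in\pr(\X).
\end{equation}

\emph{Proof of (i).} If $\mu$ has finite second moment, take for $\nu$ the normalized restriction of $\mm$ to a ball of positive measure to see that $\ent(\mu)<\infty$. Whenever $\ent(\mu)<\infty$ and $w:=W_2(\mu,\nu)>0$ is small, the choice $t=w/S$ in \eqref{eq:limit} gives
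\[
\frac{\ent(\mu)-\ent(\nu)}{w}\le\frac S2\Big(1+\frac1{1+Kw/S}\Big).
\]
Letting $w\to0$ we find $\slo(\mu)\le S$, and $S>S_0$ was arbitrary.

\emph{Proof of (ii).} Write $G(r,a,b)=H(r,a)+(b-a)$ with $H(r,a):=r\log\frac ra-r+a$. The function $H$ is nonnegative, convex and zero on the diagonal, so it decreases when either variable moves towards the other. Therefore $G$ does not increase if its three arguments are truncated at a level $M>0$. Truncation also preserves \eqref{eq:adm}. With $c_M:=\int\rho\wedge M\,\d\mm$, homogeneity then gives $\E_t(c_M^{-1}(\rho\wedge M))\le c_M^{-1}\E_t(\rho)$.

So the measure $c_M^{-1}(\rho\wedge M)\mm$, which has finite entropy, satisfies \eqref{eq:limit} with $S^2/c_M$ in place of $S^2$. As in (i), its squared slope is at most $S^2/c_M$. Since $\X$ is $\CD(K,\infty)$ \cite{FS13}, \eqref{eq:fisher} turns this into $8\,\ch(\sqrt{\rho\wedge M})\le S^2$. We conclude by letting $M\to\infty$ and $S\downarrow S_0$.
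\end{proof}

\begin{rmk}\label{rmk:infinite}
The limit can indeed have infinite entropy. Let all the spaces be $\R$ with $\mm=\frac12e^{-|x|}\,\d x$, which is $\CD(0,\infty)$, and let $p_n={\rm id}$. The Cauchy distribution $\mu$ has density $\rho=\frac{2e^{|x|}}{\pi(1+x^2)}$ with respect to $\mm$, so $\ent(\mu)=+\infty$ and $\log\rho$ is $1$--Lipschitz. The normalizations of $(\rho\wedge n)\mm$ are equi--integrable, converge to $\mu$, and have slope at most $1$ by \eqref{eq:fisher}.
\end{rmk}

\section{Stability of the Cheeger energy and of the heat flow}\label{sec:heat}

Throughout this section the spaces $\X_n$, and hence $\X$, are $\CD(K,\infty)$. The statements are due to \cite{GV24}, and the passage from energies to flows follows \cite{Gi10,GMS15}.

A sequence $f_n\in L^2(\mm_n)$ converges \emph{weakly} to $f\in L^2(\mm)$ if the norms are bounded and $\int(\varphi\circ p_n)f_n\,\d\mm_n\to\int\varphi f\,\d\mm$ for all $\varphi\in C_b(\X)$. It converges \emph{strongly} if also $\|f_n\|_2\to\|f\|_2$; an example is $\varphi\circ p_n\to\varphi$. The usual Hilbert space rules hold \cite[Section 2]{KS03}. Bounded sequences have weakly convergent subsequences, and the norm is weakly lower semicontinuous. Scalar products of a strongly and a weakly convergent sequence converge. Moreover $f_n\to f$ strongly if there are $f^k\to f$ and strongly convergent sequences $f^k_n\to f^k$ with $\lim_k\lims_n\|f_n-f_n^k\|_2=0$.

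\subsection{Mosco convergence}

\begin{prop}[Compactness in measure and $\Gamma$--$\limi$]\label{prop:rellich}
Let $f_n\weakto f$ weakly in $L^2$, with $\sup_n\ch_n(f_n)<\infty$. Then $(p_n,f_n)_\#\mm_n\weakto({\rm id},f)_\#\mm$ and $\ch(f)\le\limi_n\ch_n(f_n)$.
\end{prop}

\begin{proof}
It is enough to argue along subsequences for which $(p_n,f_n)_\#\mm_n$ converges to some $\lambda=\int\delta_x\otimes\lambda_x\,\d\mm(x)$. Fix $M>0$ and put
\[
\theta(z):=2M+((-M)\vee z\wedge M),\qquad c_n:=\int\theta(f_n)^2\,\d\mm_n,\qquad\rho_n:=\theta(f_n)^2/c_n\le9 .
\]
Then $c_n\to c:=\int\theta(z)^2\,\d\lambda>0$. By \eqref{eq:fisher} the squared slope at $\rho_n\mm_n$ is at most $8\,\ch_n(f_n)/c_n$, which is bounded. So by \eqref{eq:bound}, for each $\delta>0$ there is $t>0$ with $\sup_n\E_t(\rho_n)<\delta$.

Let $\sigma$ and $v$ be as in the proof of Proposition \ref{prop:lsc}. Taking $x'=x$ in \eqref{eq:supp} and averaging in $b'$ shows that $a\le v(x)$ $\sigma$--a.e. The inequality $\log z\ge1-1/z$ with $z=\sqrt{r/a}$ gives $(\sqrt r-\sqrt a)^2\le H(r,a)$. Since $\int v(x)\,\d\sigma=\int b\,\d\sigma$, we obtain
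\[
\int\Big(\frac{\theta(z)}{\sqrt c}-\sqrt{v(x)}\Big)^2\d\lambda=\int\big(\sqrt r-\sqrt{v(x)}\big)^2\d\sigma\le2\int\big(H(r,a)+v(x)-a\big)\,\d\sigma=2\int G\,\d\sigma\le2\delta .
\]
As $\delta$ is arbitrary, $\theta$ has zero variance under $\lambda_x$ for a.e.\ $x$. As $M$ is arbitrary, $\lambda_x$ is a Dirac mass for a.e.\ $x$. Its barycentre is $f(x)$, by weak convergence and the $L^2$ bound. This is the first claim.

It follows that $\rho_n\mm_n\weakto c^{-1}\theta(f)^2\mm$, so Theorem \ref{thm:main}(ii) gives $\ch(\theta(f))\le\limi_n\ch_n(f_n)$. Since $\theta(f)-2M\to f$ in $L^2$ as $M\to\infty$, the second claim follows.
\end{proof}

The matching upper bound needs no curvature assumption. We use the Hopf--Lax formula $Q_tw(x):=\inf_y\{w(y)+\sfd^2(x,y)/2t\}$. For bounded Borel $w$ the function $Q_sw\le w$ is Lipschitz and nonincreasing in $s$, and at each point $\partial_sQ_sw+\frac12|\nabla Q_sw|^2\le0$ for a.e.\ $s$ \cite[Theorem 3.5]{AGS14}. Hence
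\begin{equation}\label{eq:hj}
\int_0^t\ch(Q_sw)\,\d s\le\int(w-Q_tw)\,\d\mm .
\end{equation}

\begin{prop}[$\Gamma$--$\lims$]\label{prop:limsup}
For every $f\in L^2(\mm)$ there are $f_n\to f$ strongly in $L^2$ with $\lims_n\ch_n(f_n)\le\ch(f)$.
\end{prop}

\begin{proof}
First let $f$ be bounded and $L$--Lipschitz, and set $e(t):=\frac1t\int(f-Q_tf)\,\d\mm$. Only points within distance $2Lt$ of $x$ matter in $Q_tf(x)$. Thus $f-Q_tf\le tL^2/2$ and $\lims_{t\to0}(f-Q_tf)/t\le\frac12|\nabla f|^2$ pointwise, so that $\lims_{t\to0}e(t)\le\frac12\int|\nabla f|^2\,\d\mm$.

Fix $t$ and let $w_n:=f\circ p_n$ on $\tilde\X_n$ and $w_n:=\sup f$ elsewhere. In the infimum defining $Q_tw_n(x)$, any $y$ outside $\tilde\X_n$, or with $\sfd_n(x,y)>R:=\sqrt{2t\osc f}$, contributes at least $\sup f$. Applying (P3) to the remaining $y$ we get
\[
Q_tw_n\ge(Q_tf)\circ p_n-\frac{2R\eps_n+\eps_n^2}{2t}\qquad\text{on }\tilde\X_n .
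\]
Since $0\le w_n-Q_tw_n\le\osc f$, (P1) gives $\lims_n\int(w_n-Q_tw_n)\,\d\mm_n\le t\,e(t)$. By \eqref{eq:hj} we can choose $s_n\in(0,t)$ such that the functions $f_n:=Q_{s_n}w_n$, which lie between $Q_tw_n$ and $w_n$, satisfy
\[
\lims_n\ch_n(f_n)\le e(t),\qquad\lims_n\|f_n-f\circ p_n\|_2^2\le t\,e(t)\osc f .
\]
The statement follows by a diagonal argument, letting $t\to0$ and approximating a general $f$ as in the definition of $\ch$.
\end{proof}

Propositions \ref{prop:rellich} and \ref{prop:limsup} say that $\ch_n$ Mosco converges to $\ch$.

\subsection{Convergence of the flows}

Let $h_{n,t}$ and $h_t$ be the $L^2$ gradient flows of $\ch_n$ and $\ch$.

\begin{thm}
If $f_n\to f$ strongly in $L^2$, then $h_{n,t}f_n\to h_tf$ strongly in $L^2$ for every $t\ge0$.
\end{thm}

\begin{proof}
Let $J_\tau f$ be the unique minimizer of $\Phi(g):=\frac1{2\tau}\|f-g\|_2^2+\ch(g)$, and define $\Phi_n$ and $g_n:=J_{n,\tau}f_n$ likewise. The sequence $(g_n)$ is bounded; let $g$ be its weak limit along a subsequence. Proposition \ref{prop:rellich}, and comparison with a recovery sequence for $J_\tau f$, give
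\[
\Phi(g)\le\limi_n\Phi_n(g_n)\le\lims_n\Phi_n(g_n)\le\Phi(J_\tau f).
\]
So $g=J_\tau f$ and both terms of $\Phi_n(g_n)$ converge. In particular $\|f_n-g_n\|_2\to\|f-g\|_2$, and so $g_n\to g$ strongly. By iteration, $J_{n,t/k}^kf_n\to J_{t/k}^kf$ strongly for each $k$.

On every space, $\|h_tf-J_{t/k}^kf\|_2^2\le\frac tk\ch(f)$ \cite[Theorem 4.0.4]{AGS08}. This proves the theorem when $\sup_n\ch_n(f_n)<\infty$. The general case follows from Proposition \ref{prop:limsup}, because the flows are contractions and the domain of $\ch$ is dense.
\end{proof}

For $\mu\in D(\ent)$, the gradient flow of the entropy is the unique absolutely continuous curve $(\mu_t)$ starting at $\mu$ such that
\begin{equation}\label{eq:edi}
\ent(\mu_T)+\frac12\int_0^T|\dot\mu_t|^2\,\d t+\frac12\int_0^T\slo^2(\mu_t)\,\d t\le\ent(\mu)\qquad\forall T>0,
\end{equation}
and for it equality holds (\cite{Gi10}, \cite[Theorem 9.3]{AGS14}).

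\begin{thm}
Let $\mu_n\weakto\mu$ with $\entn(\mu_n)\to\ent(\mu)<\infty$, and let $(\mu_{n,t})$, $(\mu_t)$ be the gradient flows starting from these measures. Then $\mu_{n,t}\weakto\mu_t$ and $\entn(\mu_{n,t})\to\ent(\mu_t)$ for every $t\geq0$. Moreover $\slon(\mu_{n,\cdot})\to\slo(\mu_\cdot)$ in $L^2(0,T)$ for every $T>0$.
\end{thm}

\begin{proof}
Sequences with bounded entropy are equi--integrable, and their projections are tight by (P1). Along such sequences the entropy is lower semicontinuous, by (P1) and the formula $\ent(\nu)=\sup_{\varphi\in C_b}\int\varphi\,\d\nu-\log\int e^\varphi\,\d\mm$. So is $W_2$: optimal plans give mass tending to $1$ to $\tilde\X_n\times\tilde\X_n$, so by (P3) any weak limit of their projections has cost at most the $\limi$ of their costs.

By \eqref{eq:edi} the curves $(\mu_{n,t})$ have uniformly bounded entropy and are uniformly $\frac12$--H\"older. Extract a subsequence converging at all rational times. By the semicontinuity of $W_2$ it converges at all times, to a curve $(\nu_t)$ in $D(\ent)$.

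Each of the three terms on the left of \eqref{eq:edi} is lower semicontinuous along this subsequence. For the second, this is because $\int_0^T|\dot\nu_t|^2\,\d t$ is the supremum over partitions of $\sum_iW_2^2(\nu_{t_i},\nu_{t_{i+1}})/(t_{i+1}-t_i)$. For the third, it follows from Theorem \ref{thm:main}(i) and Fatou's lemma. Thus $(\nu_t)$ satisfies \eqref{eq:edi}, so $\nu_t=\mu_t$ and the whole sequence converges.

Since equality holds in \eqref{eq:edi}, each of the three terms converges. For the slopes, convergence of the $L^2(0,T)$ norms together with the pointwise bound \eqref{eq:main} gives convergence in $L^2(0,T)$.
\end{proof}

\end{document}
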